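\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\pn}{\mathcal{P}(\nn)}
\newcommand{\fin}{[\nn]^{<\infty}}
\newcommand{\SM}{SM_\xi^w(X)}
\newcommand{\uh}{\upharpoonright}

\begin{document}

\title[The domination order of higher order spreading models]
{On the domination order of the higher order spreading models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Sar\i\ and Tyros on the set $\SM$ of
$\xi$-order spreading models generated by subordinated weakly null
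$\ff$-sequences in a Banach space $X$. This set is a semi-lattice under
domination. We show that it contains a copy of $\pn/\mathrm{fin}$ as soon as it
contains an infinite increasing sequence, which yields long chains and large
antichains at once. If $X$ is separable and does not contain $\ell^1$, then
$\SM$ has either countably many equivalence classes or an antichain of size
continuum.
\end{abstract}
\maketitle

\section{Introduction}

The spreading models of A.~Brunel and L.~Sucheston \cite{BS} describe the
asymptotic behaviour of sequences in a Banach space. In \cite{AKT} they were
made the first level of a hierarchy indexed by the countable ordinals. Let
$\SM$ be the set of $\xi$-order spreading models of $X$ generated by
subordinated weakly null $\ff$-sequences, ordered by domination. B.~Sar\i\ and
K.~Tyros \cite{ST} proved the following statements, whose classical versions
are found in \cite{AOST}, \cite{Sa} and \cite{Do}, respectively.

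(i) $\SM$ is an upper semi-lattice in which countable sets are bounded above,
with explicit estimates \cite[Theorems 18 and 19]{ST}.

(ii) If $\SM$ has a strictly increasing sequence of length $\omega$, it has one
of length $\omega_1$ \cite[Corollary 21]{ST}.

(iii) Assume that $X^*$ is separable, or that $X$ is separable and has no
$\ell^1$ spreading model of order one. Then (a) if $\SM$ has uncountably many
equivalence classes, it has an antichain of size continuum; (b) if it has a
strictly decreasing sequence of length $\omega_1$, it has a strictly increasing
one; (c) if it has no infinite strictly increasing sequence, then the lengths
of its strictly decreasing sequences have a countable bound
\cite[Theorems 23 and 25]{ST}.

We give a simpler proof of all these statements, in Theorems \ref{lattice},
\ref{chains} and \ref{rich}. It also needs fewer hypotheses. Part (iii)(b) holds
in every Banach space. Parts (iii)(a) and (iii)(c) hold in every separable space
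not containing $\ell^1$, a class which includes both cases of (iii). We do not
decide whether these two parts hold in all separable spaces.

Section \ref{sec_prel} contains the definitions. In Section \ref{sec_maps} we
replace $\ff$-sequences by weakly continuous maps on $\pn$. Such maps can be
added whatever families they come from, so no comparison of regular thin
families and no plegma preserving maps are needed. In Section
\ref{sec_lattice} a single construction gives weighted sums of spreading models
that are \emph{monotone in the weights}. This proves (i). In Section
\ref{sec_chains} the monotonicity lets us write down an embedding of
$\pn/\mathrm{fin}$. The embedding gives (ii) and (iii)(b), and it replaces the
theory of $\omega_1$-chains in Borel orders used for (iii)(a) in \cite{Do}.
Section \ref{sec_rich} completes the proof of (iii) with one coding in place of
two, and without Pe{\l}czy\'nski's universal space. We use no result of
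\cite{AKT} or \cite{ST}. The theorems that we quote are those of Galvin--Prikry,
Rosenthal and Mycielski, and the boundedness theorem for analytic relations.

Several ideas come from earlier work. The interlaced sum in Proposition
\ref{sums} is that of \cite[Proposition 3.2]{AOST}, adapted to higher orders in
\cite{ST}, and our brackets correspond to the joint models of \cite{ST}. The
proof of Lemma \ref{delete} extends the compactness argument of
\cite[Lemma 3.4]{AOST}. The hypothesis of Lemma \ref{embed} and the gliding hump
in its proof come from \cite{Sa} and \cite[Theorem 1.4]{DOS}, where they produce
increasing sequences. The use of an analytic coding, of Mycielski's theorem and
of boundedness follows \cite{Do}. Lemma \ref{tame} is in the spirit of convex
unconditionality \cite{AMT}. For ordinary sequences, related definable
selections of convergent subsequences appear in \cite{ADK}.

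\section{Spreading models of order $\xi$}\label{sec_prel}

Throughout, $X$ is a real Banach space and $1\le\xi<\omega_1$. The power set
$\pn$ of $\nn=\{1,2,\dots\}$ carries the product topology. The letters $s,t,u,w$
denote finite subsets of $\nn$, and $L,M,N$ infinite ones. We write $\fin$ for
the family of finite sets and $[L]^\infty$ for the family of infinite subsets
of $L$. The $k$-th element of a set $A$ is $A(k)$, and
$L(A)=\{L(k):k\in A\}$. We write $s\sqsubseteq A$ if $s$ is an initial segment
of $A$, and $s<A$ if every element of $s$ is below every element of $A$. We put
$\min\emptyset=\infty$.

A nonempty family $\R\subseteq\fin$ is \emph{regular} if it is compact in $\pn$,
hereditary (closed under subsets), and spreading (if $s\in\R$, $|t|=|s|$ and
$t(k)\ge s(k)$ for all $k$, then $t\in\R$). Its \emph{order} is
$\rho_\R(\emptyset)$, where
\[
\rho_\R(s)=\sup\{\rho_\R(t)+1: s\subsetneq t\in\R\}.
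\]
The inclusion-maximal members of $\R$ form a \emph{regular thin} family $\ff$,
which by definition has the same order. We write $\R\uh L$ and $\ff\uh L$ for
the members contained in $L$.

A tuple $(A_1,\dots,A_n)$ of nonempty sets, finite or infinite, is
\emph{plegma} if the numbers
\begin{equation}\label{plegma}
A_1(1),\dots,A_n(1),\ A_1(2),\dots,A_n(2),\ \dots
\end{equation}
increase strictly once the undefined terms are left out.

We identify a spreading model $(e_j)_j$ with the seminorm
$p(a)=\|\sum_j a_je_j\|$ on $c_{00}$. A family $(x_s)_{s\in\ff\uh L}$ in $X$
\emph{generates} $p$ if there are $\delta_l\to0$ such that
\begin{equation}\label{generate}
\Big|\,\Big\|\sum_{j=1}^n a_jx_{s_j}\Big\|-p(a)\Big|\le\delta_l
\end{equation}
whenever $n\le l$, $a\in[-1,1]^n$, and $(s_1,\dots,s_n)$ is a plegma tuple in
$\ff\uh L$ with $\min s_1\ge L(l)$. The family is \emph{subordinated and weakly
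null} if $s\mapsto x_s$ extends to a weakly continuous map
$\varphi:\R\uh L\to X$ with $\varphi(\emptyset)=0$. Both properties pass to
infinite subsets of $L$. The set $\SM$ consists of the seminorms generated by
such families, as $\ff$ ranges over all regular thin families of order $\xi$.

This set is closed under multiplication by nonnegative scalars, and its members
satisfy $p(a)\le p(e_1)\|a\|_1$. We call $p$ \emph{normalized} if $p(e_1)=1$. We
write $p\preccurlyeq q$, and say that $q$ \emph{dominates} $p$, if $p\le Cq$ for
some $C>0$. The associated equivalence relation and strict order are $\sim$ and
$\prec$.

The Galvin--Prikry theorem \cite[Theorem 19.11]{Ke} says that for every finite
partition of $[N]^\infty$ into Borel sets there is $L\subseteq N$ with
$[L]^\infty$ inside one piece. We use it in the following form.

\begin{lem}\label{ramsey}
Given countably many bounded Borel functions $h_i:[\nn]^\infty\to\rr$, there is
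$L$ such that each $h_i(M)$ has a limit as $\min M\to\infty$, $M\in[L]^\infty$.
\end{lem}
\begin{proof}
Choose $L_1\supseteq L_2\supseteq\cdots$ such that $h_1,\dots,h_k$ oscillate by
at most $1/k$ on $[L_k]^\infty$, and take $L$ with every $L\setminus L_k$ finite.
\end{proof}

\begin{lem}\label{cover}
If $(x_i)_i$ is weakly null and $\ee>0$, there is $n$ such that
$\min_{i\le n}|x^*(x_i)|<\ee$ for all $x^*\in B_{X^*}$.
\end{lem}
\begin{proof}
The weak$^*$ open sets $\{x^*:|x^*(x_i)|<\ee\}$ cover the weak$^*$ compact set
$B_{X^*}$.
\end{proof}

\section{On weakly continuous maps of order $\xi$}\label{sec_maps}

For a regular family $\R$ and $A\subseteq\nn$, let $r_\R(A)$ be the longest
initial segment of $A$ that belongs to $\R$. It exists by compactness. The map
$r_\R$ is continuous. Indeed, it is constant near each $A\notin\R$, and for
$A\in\R$ every $A'$ near $A$ satisfies
$A\sqsubseteq r_\R(A')\sqsubseteq A'$.

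\begin{defn}
A map $f:\pn\to X$ is \emph{$\R$-determined} if $f=f\circ r_\R$. It is a
\emph{$\xi$-map} if it is weakly continuous, $f(\emptyset)=0$, and it is
$\R$-determined for some regular family $\R$ of order $\xi$.
\end{defn}

A $\xi$-map has weakly compact range, so it is bounded. An $\R$-determined map
is locally constant at infinite sets, and it is $\R'$-determined for every
regular $\R'\supseteq\R$. To pass to a subsequence, put
\[
f^L(A)=f(L(A)),\qquad \R^L=\{s:L(s)\in\R\}.
\]
The family $\R^L$ is regular. It contains $\R$, because $\R$ is spreading, and
it embeds into $\R$ by $s\mapsto L(s)$. So it has the same order as $\R$. Since
$L(r_{\R^L}(A))=r_\R(L(A))$, the map $f^L$ is $\R^L$-determined whenever $f$ is
$\R$-determined. In particular $f^L$ is a $\xi$-map if $f$ is.

For maps $g_1,\dots,g_n:\pn\to X$ define the \emph{bracket}
\[
[g_1,\dots,g_n]=\lim_{\min M_1\to\infty}\Big\|\sum_{j=1}^n g_j(M_j)\Big\|,
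\]
where $(M_1,\dots,M_n)$ runs over the plegma tuples of infinite sets, provided
that the limit exists. A bracket that exists is unchanged if zero maps are
inserted, or if every $g_j$ is replaced by $g_j^L$. A plegma $n$-tuple of
infinite sets is determined by its union $M$, and for $\xi$-maps the norm above
is a bounded continuous function of $M$. By Lemma \ref{ramsey}, countably many
brackets of $\xi$-maps can therefore be made to exist by passing to a common
subsequence.

We say that $f$ \emph{generates} $p$ if $p(a)=[a_1f,\dots,a_nf]$ for all $n$ and
all $a\in\rr^n$.

\begin{prop}\label{dictionary}
A seminorm belongs to $\SM$ if and only if a $\xi$-map generates it.
\end{prop}
\begin{proof}
Let $p\in\SM$ be witnessed by $\R$, $\ff$, $L$ and $\varphi$. If
$t\in\R\setminus\ff$, then $t\cup\{m\}\in\R$ for all large $m$, since $\R$ is
hereditary and spreading. Thinning $L$ recursively, we may assume that this
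holds for all such $t\subseteq L$ and all $m\in L$ above $t$. Then
$r_\R(M)\in\ff$ for every $M\in[L]^\infty$. The map
$f(A)=\varphi(r_\R(L(A)))$ is an $\R^L$-determined $\xi$-map. If $(M_j)_j$ is a
plegma tuple of infinite sets, then $(r_\R(L(M_j)))_j$ is a plegma tuple in
$\ff\uh L$. Hence $f$ generates $p$ by \eqref{generate}.

Conversely, let an $\R$-determined $\xi$-map $f$ generate $p$, where $\R$ has
order $\xi$. Let $\ff$ consist of the maximal members of $\R$, and put
$x_s=f(s)$. This family is subordinated and weakly null. As $f$ is bounded, the
limit defining $[a_1f,\dots,a_nf]$ is uniform in $a\in[-1,1]^n$. Choose $L$ with
$L(l+1)>L(l)+l$, growing so fast that the error in this limit is at most $1/l$
when $n\le l$ and $\min M_1\ge L(l)$.

Let $(s_1,\dots,s_n)$ be a plegma tuple in $\ff\uh L$ with $n\le l$ and
$\min s_1\ge L(l)$. In its list \eqref{plegma}, consecutive defined terms differ
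by more than $n$. There are fewer than $n$ undefined terms between them, because
a longest $s_j$ contributes a term to every round up to the last. So we can fill
in the undefined terms and obtain a plegma tuple of infinite sets with
$s_j\sqsubseteq M_j$. Maximality of $s_j$ gives $f(M_j)=x_{s_j}$. Thus
\eqref{generate} holds with $\delta_l=1/l$.
\end{proof}

\begin{lem}\label{delete}
If $g_1,\dots,g_n$ are $\xi$-maps and $1\le i\le n$, then
\[
[g_1,\dots,g_{i-1},0,g_{i+1},\dots,g_n]\le[g_1,\dots,g_n]
\]
whenever both brackets exist.
\end{lem}
\begin{proof}
Fix $\ee>0$ and $m\in\nn$. For each finite $t$, the vectors
$g_i(t\cup\{l\})-g_i(t)$ tend weakly to $0$ as $l\to\infty$. By Lemma
\ref{cover} we can choose finite intervals $G_1<G_2<\cdots$, with
$\min G_1>m+n$ and $\min G_{k+1}>\max G_k+n$, that have the following property.
For all $t\subseteq G_1\cup\dots\cup G_{k-1}$ and $x^*\in B_{X^*}$ there is
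$l\in G_k$ with
\begin{equation}\label{step}
\big|x^*\big(g_i(t\cup\{l\})-g_i(t)\big)\big|<\ee2^{-k}.
\end{equation}
Put $M_j(k)=\min G_k-(i-j)$ for $j<i$, and $M_j(k)=\max G_k+(j-i)$ for $j>i$.
Let $x^*\in B_{X^*}$ norm the vector $\sum_{j\ne i}g_j(M_j)$. Now choose
$M_i(k)\in G_k$ successively by \eqref{step}, with
$t=\{M_i(1),\dots,M_i(k-1)\}$. Continuity and $g_i(\emptyset)=0$ give
$|x^*(g_i(M_i))|\le\ee$. Therefore
\[
\Big\|\sum_{j\ne i}g_j(M_j)\Big\|\le\Big\|\sum_{j=1}^n g_j(M_j)\Big\|+\ee .
\]
The tuple $(M_j)_j$ is plegma and $\min M_1>m$. Let $m\to\infty$ and then
$\ee\to0$.
\end{proof}

\section{Weighted sums and the semi-lattice structure}\label{sec_lattice}

Let $\ell^1_+$ be the cone of nonnegative summable sequences, ordered
coordinatewise.

\begin{prop}\label{sums}
Let $p_k\in\SM$ satisfy $p_k(e_1)\le1$ for all $k\in\nn$. There are
$q_\lambda\in\SM$, $\lambda\in\ell^1_+$, such that
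\begin{equation}\label{sandwich}
\sup_k\lambda_kp_k\le q_\lambda\le\sum_k\lambda_kp_k,
\end{equation}
and such that $\lambda\le C\mu$ with $C>0$ implies $q_\lambda\le Cq_\mu$.
\end{prop}
\begin{proof}
Let $f_k$ be a $\xi$-map generating $p_k$. Since $[f_k]\le1$, after replacing
$f_k$ by $f_k^L$ for a tail $L$ of $\nn$ we have $\|f_k(M)\|\le2$ for all
infinite $M$. By weak continuity the same bound holds on $\pn$. Passing to a
common subsequence, we may assume that all brackets
$[b_1f_{k_1},\dots,b_nf_{k_n}]$ with rational coefficients exist. They then
exist for real coefficients too, and each is a seminorm in $b$. By Lemma
\ref{delete} and convexity, such a bracket does not increase when one
coefficient is multiplied by a number in $[0,1]$. Consequently, for each $d$ the
seminorms
\[
q_{\lambda,d}(a)=[\,a_1\lambda_1f_1,\dots,a_1\lambda_df_d,\ \dots,\
a_n\lambda_1f_1,\dots,a_n\lambda_df_d\,]
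\]
satisfy
\[
\max_{k\le d}\lambda_kp_k\le q_{\lambda,d}\le\sum_{k\le d}\lambda_kp_k,
\qquad q_{\lambda,d}\le Cq_{\mu,d}\ \text{ if }\lambda\le C\mu .
\]
It remains to show that $q_\lambda=\lim_dq_{\lambda,d}$ exists and is generated
by a $\xi$-map. Put $L_k=\{m^2+k:m\in\nn\}$ and
\[
z(A)=\sum_{k\le\min A}\lambda_kf_k(L_k(A)).
\]
The sets $\{A:\min A\ge k\}$ are clopen and the series converges uniformly.
So $z$ is weakly continuous, and $z(\emptyset)=0$.

Let $\R_k$ be a regular family of order $\xi$ determining $f_k^{L_k}$. The
$k$-th summand of $z$ is determined by the regular family
$\s_k=\{s\in\R_k:\min s\ge k\}$. The union $\R=\bigcup_k\s_k$ is hereditary and
spreading. It is compact, because every nonempty set has a neighbourhood meeting
only finitely many $\s_k$. Thus $\R$ is regular and determines $z$. Its order is
at least $\xi$, since it contains $\R_1$. On the nonempty members of $\R$, the
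function $s\mapsto\max\{\rho_{\s_k}(s):s\in\s_k\}$ is a maximum of finitely many
ordinals below $\xi$, and it decreases strictly when $s$ is enlarged. Hence $\R$
has order exactly $\xi$, and $z$ is a $\xi$-map.

Finally, let $(M_1,\dots,M_n)$ be plegma with $\min M_1\ge d$. Since
$m^2+d<(m+1)^2$ for $m\ge d$, the tuple
\[
\big(L_1(M_1),\dots,L_d(M_1),\ \dots,\ L_1(M_n),\dots,L_d(M_n)\big)
\]
is plegma as well. Therefore the upper and lower limits of
$\|\sum_ja_jz(M_j)\|$ both lie within $2\|a\|_1\sum_{k>d}\lambda_k$ of
$q_{\lambda,d}(a)$. Letting $d\to\infty$ shows that $q_\lambda$ exists and that
$z$ generates it.
\end{proof}

\begin{thm}\label{lattice}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(i)] For $p_1,\dots,p_n\in\SM$ there is $p\in\SM$ with
$\max_kp_k\le p\le\sum_kp_k$. In particular, $\SM/{\sim}$ is an upper
semi-lattice.
\item[(ii)] Let $p_k\in\SM$, $k\in\nn$, be normalized, and let $c_k>0$ satisfy
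$\sum_kc_k^{-1}<\infty$. There are a normalized $p\in\SM$ and a number $K$ with
$\max_kc_k^{-1}\le K\le\sum_kc_k^{-1}$ such that
\[
p_k\le c_kKp\quad\text{for all }k,\qquad p\le K^{-1}\sum_kc_k^{-1}p_k .
\]
\end{enumerate}
\end{thm}
\begin{proof}
For (i), take $C>\max_kp_k(e_1)$ and apply Proposition \ref{sums} to
$p_1/C,\dots,p_n/C,0,0,\dots$ with $\lambda=(C,\dots,C,0,0,\dots)$. The
resulting $p$ dominates each $p_k$ and is dominated by each of their common
upper bounds. For (ii), take $\lambda_k=c_k^{-1}$, $K=q_\lambda(e_1)$ and
$p=q_\lambda/K$.
\end{proof}

\section{From increasing sequences to a copy of $\pn/\mathrm{fin}$}
\label{sec_chains}

Write $A\subseteq^*A'$ if $A\setminus A'$ is finite. We say that
\emph{$\pn/\mathrm{fin}$ embeds} into $\SM$ if there are $q_A\in\SM$,
$A\subseteq\nn$, such that $q_A\preccurlyeq q_{A'}$ exactly when
$A\subseteq^*A'$.

\begin{thm}\label{chains}
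For every Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\SM$ has a strictly increasing sequence of length $\omega$.
\item[(ii)] $\SM$ has a strictly increasing sequence of length $\omega_1$.
\item[(iii)] $\SM$ has a strictly decreasing sequence of length $\omega_1$.
\item[(iv)] $\pn/\mathrm{fin}$ embeds into $\SM$.
\end{enumerate}
If they hold, then $\SM$ has an antichain of size continuum.
\end{thm}

The theorem rests on the next lemma.

\begin{lem}\label{embed}
Let $B$ be a nonempty subset of $\{p\in\SM:p(e_1)\le1\}$. If the pointwise
supremum $\sup B$ is not dominated by any finite sum of members of $B$, then
$\pn/\mathrm{fin}$ embeds into $\SM$.
\end{lem}
\begin{proof}
We choose $\lambda_k>0$, $p_k\in B$ and $v_k\in c_{00}$ recursively. First take
$\lambda_k\le2^{-k}$ so small that $\lambda_k\|v_i\|_1\le2^{-k}$ for all $i<k$.
Then use the hypothesis to find $p_k$ and $v_k$ with
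$\lambda_kp_k(v_k)>k\sum_{i<k}p_i(v_k)$, and scale $v_k$ so that the left side
equals $1$. For every $k$ we obtain
\begin{equation}\label{hump}
\lambda_kp_k(v_k)=1,\qquad
\sum_{i\ne k}\lambda_ip_i(v_k)\le\frac1k+\sum_{i>k}2^{-i}\le\frac2k .
\end{equation}
For $A\subseteq\nn$, put $\lambda^A_k=\lambda_k$ if $k\in A$ and
$\lambda^A_k=\lambda_k/k$ otherwise. Let $q_A=q_{\lambda^A}$ be given by
Proposition \ref{sums}.

If $A\setminus A'\subseteq\{1,\dots,C\}$, then $\lambda^A\le C\lambda^{A'}$, so
$q_A\le Cq_{A'}$. On the other hand, \eqref{sandwich} and \eqref{hump} give
$q_A(v_k)\ge1$ and $q_{A'}(v_k)\le3/k$ for all $k\in A\setminus A'$. So
$q_A\not\preccurlyeq q_{A'}$ if this set is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chains}]
Diagonalization produces an $\omega_1$-sequence of infinite sets that is
strictly decreasing for $\subseteq^*$, and their complements increase strictly.
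An almost disjoint family of size continuum is an antichain for $\subseteq^*$.
So (iv) implies all the other assertions, and (ii) clearly implies (i).

Assume (i), and scale a sequence $p_1\prec p_2\prec\cdots$ so that
$p_k(e_1)\le1$. Let $B=\{p_k:k\in\nn\}$. A finite sum of members of $B$ is
dominated by some $p_n$, whereas $\sup B\ge p_{n+1}$. Lemma \ref{embed} gives
(iv).

Assume (iii), and scale a strictly decreasing sequence
$(p_\alpha)_{\alpha<\omega_1}$ in the same way. The seminorms
$\sigma_\alpha=\sup_{\beta\ge\alpha}p_\beta$ are pointwise nonincreasing in
$\alpha$. A nonincreasing real function on $\omega_1$ is eventually constant.
Hence for some $\alpha$ we have $\sigma_\alpha=\sigma_{\alpha+1}$ on all
rational vectors, and thus everywhere. Let $B=\{p_\beta:\beta>\alpha\}$. Finite
sums of its members are dominated by $p_{\alpha+1}$, whereas
$\sup B=\sigma_\alpha\ge p_\alpha$. Lemma \ref{embed} again gives (iv).
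\end{proof}

\section{On the size of $\SM$}\label{sec_rich}

\begin{thm}\label{rich}
Let $X$ be a separable Banach space with no subspace isomorphic to $\ell^1$.
\begin{enumerate}
\item[(i)] If $\SM/{\sim}$ is uncountable, then $\SM$ has an antichain of size
continuum.
\item[(ii)] If $\SM$ has no infinite strictly increasing sequence, then there is
$\zeta<\omega_1$ such that it has no strictly decreasing sequence of length
$\zeta$.
\end{enumerate}
\end{thm}

A copy of $\ell^1$ makes $X^*$ nonseparable and provides an $\ell^1$ spreading
model of order one. So the theorem covers both cases treated in \cite{ST}. It
also covers spaces that fall under neither, such as the direct sum of the James
tree space and Tsirelson's space.

Let $\Sigma$ be the set of all seminorms on $c_{00}$, with the topology of
pointwise convergence on the countable set $Q$ of rational vectors. It is Polish,
being identified with a closed subset of $\rr^Q$, and $\preccurlyeq$ is an
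$F_\sigma$ relation on it. We first deduce the theorem from the following lemma.

\begin{lem}\label{analytic}
If $X$ is as in Theorem \ref{rich}, then $\SM$ is an analytic subset of
$\Sigma$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{rich}]
(i) By Theorem \ref{chains} we may assume that $\SM$ has no infinite strictly
increasing sequence. Let $\pi:\nn^\nn\to\SM$ be a continuous surjection. Remove
from $\nn^\nn$ all open sets whose image meets only countably many equivalence
classes, and call the remainder $Z$. By second countability, $Z$ is nonempty and
the image of each nonempty open subset of $Z$ meets uncountably many classes. In
particular $Z$ is a perfect Polish space. Consider the $F_\sigma$ set
\[
D=\{(x,y)\in Z^2:\pi(x)\preccurlyeq\pi(y)\}.
\]

Suppose that $D\cap W^2$ is nonmeager for every nonempty open $W\subseteq Z$.
Being $F_\sigma$, it then always has nonempty interior. Starting with $V_0=Z$,
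choose nonempty open sets $U_n,V_n\subseteq V_{n-1}$ with
$U_n\times V_n\subseteq D$. Pick $x_n\in U_n$ successively so that
$\pi(x_{n+1})\not\sim\pi(x_n)$. Since $x_{n+1}\in V_n$, we get
$\pi(x_1)\prec\pi(x_2)\prec\cdots$, a contradiction.

Thus $D\cap W^2$ is meager for some nonempty open $W\subseteq Z$. Mycielski's
theorem \cite[Theorem 19.1]{Ke} says that a meager relation on a nonempty
perfect Polish space is avoided by all pairs of distinct points of some Cantor
set. The image under $\pi$ of such a Cantor set in $W$ is the required
antichain.

(ii) The relation $\succ$ on $\SM$ is analytic, and by hypothesis it is
well-founded. An analytic well-founded relation on a Polish space has countable
rank \cite[Theorem 31.1]{Ke}. The $\alpha$-th term of a strictly decreasing
sequence has rank at least $\alpha$, and the assertion follows.
\end{proof}

To prove Lemma \ref{analytic}, we replace weak continuity by a Borel condition.
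For $x_1,\dots,x_n\in X$ put
\[
\Delta(x_1,\dots,x_n)=\max_{x^*\in B_{X^*}}\ \min_{i\le n}x^*(x_i).
\]
This is a norm continuous function on $X^n$. Given a regular family $\R$, call a
finite set $u\notin\R$ a \emph{block} if all its proper initial segments belong
to $\R$. Every infinite set $M$ is, in exactly one way, a union of blocks
$u_1<u_2<\cdots$. If $f$ is $\R$-determined and $t<M$, then
$f(t\cup M)=f(t\cup u_1)$, because $t\cup u_1\notin\R$.

\begin{defn}
Let $f$ be $\R$-determined, $t$ finite and $\ee>0$. An infinite set $M>t$ with
blocks $u_1<u_2<\cdots$ is \emph{$(t,\ee)$-good} if the vectors
$x_i=f(t\cup u_i)-f(t)$ satisfy, for every $n$,
\begin{equation}\label{good}
\Delta(x_2,x_4,\dots,x_{2n})\ge2\ee\ \Longrightarrow\
\Delta(x_2-x_1,\,x_4-x_3,\,\dots,\,x_{2n}-x_{2n-1})\ge\ee .
\end{equation}
The pair $(\R,f)$ is \emph{tame} if, for each finite $t$ and each rational
$\ee>0$, all infinite sets with sufficiently large minimum are $(t,\ee)$-good.
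\end{defn}

\begin{lem}\label{tame}
Let $f:\pn\to X$ be bounded and $\R$-determined.
\begin{enumerate}
\item[(i)] If $f$ is weakly continuous, then $(\R^L,f^L)$ is tame for some $L$.
\item[(ii)] If $(\R,f)$ is tame and $X$ does not contain $\ell^1$, then $f$ is
weakly continuous.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix $t$ and $\ee$. We first show that every infinite $N>t$ has a
$(t,\ee)$-good subset. Let $w_1<w_2<\cdots$ be the blocks of $N$. The sequence
$y_i=f(t\cup w_i)-f(t)$ is weakly null. By Lemma \ref{cover} there are finite
sets and integers
\[
I_1<\{j_1\}<I_2<\{j_2\}<\cdots
\]
such that $\min_{i\in I_k}x^*(y_i)<\ee$ for all $k$ and all $x^*\in B_{X^*}$.
The weak$^*$ compact sets
\[
K_n=\{x^*\in B_{X^*}:x^*(y_{j_k})\ge2\ee\text{ for all }k\le n\},\qquad n\ge0,
\]
decrease, so some $x^*$ lies in all of them that are nonempty. Pick
$i_k\in I_k$ with $x^*(y_{i_k})<\ee$. The set with blocks
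$w_{i_1}<w_{j_1}<w_{i_2}<w_{j_2}<\cdots$ is good. Indeed, the premise of
\eqref{good} says that $K_n\ne\emptyset$, and in that case $x^*$ witnesses the
conclusion.

The $(t,\ee)$-good sets form a Borel family, since each instance of \eqref{good}
depends on a finite initial segment of $M$. Apply Lemma \ref{ramsey} to the
indicator functions of these families, for all $t$ and all rational $\ee>0$.
Along the resulting $L$ every limit equals $1$, by the previous paragraph.
Finally, $M$ is $(t,\ee)$-good for $(\R^L,f^L)$ exactly when $L(M)$ is
$(L(t),\ee)$-good for $(\R,f)$.

(ii) Fix a finite $t$. We claim that $f(t\cup M)\to f(t)$ weakly as
$\min M\to\infty$, with $M$ infinite. Otherwise there are $x^*\in B_{X^*}$, a
rational $\ee>0$ and blocks $t<u_1<u_2<\cdots$ such that the vectors
$x_i=f(t\cup u_i)-f(t)$ satisfy $x^*(x_i)\ge2\ee$ for all $i$. By Rosenthal's
theorem \cite{Ro}, every bounded sequence in a space not containing $\ell^1$ has
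a weakly Cauchy subsequence. So we may assume that $(x_i)_i$ is weakly Cauchy
and, by tameness, that $\bigcup_iu_i$ is $(t,\ee)$-good. Then the conclusion of
\eqref{good} holds for every $n$. This contradicts Lemma \ref{cover} for the
weakly null sequence $(x_{2i}-x_{2i-1})_i$, and proves the claim.

Given $x^*\in X^*$ and $\ee>0$, the claim provides an open neighbourhood $U$ of
$t$ such that $|x^*(f(M)-f(t))|\le\ee$ for all infinite $M\in U$. For a finite
$s\in U$, the claim applied to $s$ shows that $f(s)$ is a weak limit of such
vectors $f(M)$. The estimate therefore holds on all of $U$. Thus $f$ is weakly
continuous at finite sets, and it is locally constant at infinite ones.
\end{proof}

\begin{proof}[Proof of Lemma \ref{analytic}]
In the Polish space $2^{\fin}\times X^{\fin}\times\Sigma$, let $G$ be the set of
triples $(\R,y,p)$ such that
\begin{enumerate}
\item[(a)] $\R$ is regular of order $\xi$, $y$ is bounded, and $y(\emptyset)=0$;
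\item[(b)] the map $f=y\circ r_\R$ generates $p$;
\item[(c)] the pair $(\R,f)$ is tame.
\end{enumerate}
By Proposition \ref{dictionary} and Lemma \ref{tame}, the projection of $G$ to
$\Sigma$ is exactly $\SM$. It remains to see that $G$ is Borel.

Being hereditary and spreading are closed conditions. Let $\R^{(\alpha)}$ be
obtained from $\R$ by deleting the maximal members $\alpha$ times, with
intersections at limit stages. By induction on $\alpha<\omega_1$, each condition
$s\in\R^{(\alpha)}$ is Borel in $\R$. A hereditary spreading family is regular
of order $\xi$ exactly when $\emptyset\in\R^{(\xi)}\setminus\R^{(\xi+1)}$. So (a)
is Borel.

For a fixed finite $s$, the vector $f(s)$ depends continuously on $(\R,y)$. In
(b) it suffices to consider rational coefficients. Moreover, the plegma tuples
of infinite sets can be replaced by the plegma tuples of finite sets of equal
size lying outside $\R$. Indeed, one passes between the two by truncating or
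extending, and this does not change the values of $f$. Condition (c) says that
for all $t$ and all rational $\ee>0$ there is $m$ such that \eqref{good} holds
for all finite sequences of blocks $u_1<\dots<u_{2n}$ above $m$. Thus (b) and (c)
involve only countable quantifiers over Borel conditions.
\end{proof}

\begin{thebibliography}{AOST}

\bibitem[AOST]{AOST} G. Androulakis, E. Odell, Th. Schlumprecht and
N. Tomczak-Jaegermann, \emph{On the structure of the spreading models of a
Banach space}, Canad. J. Math. 57 (2005), 673--707.

\bibitem[ADK]{ADK} S. A. Argyros, P. Dodos and V. Kanellopoulos,
\emph{A classification of separable Rosenthal compacta and its applications},
Dissertationes Math. 449 (2008).

\bibitem[AKT]{AKT} S. A. Argyros, V. Kanellopoulos and K. Tyros,
\emph{Higher order spreading models}, Fund. Math. 221 (2013), 23--68.

\bibitem[AMT]{AMT} S. A. Argyros, S. Mercourakis and A. Tsarpalias,
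\emph{Convex unconditionality and summability of weakly null sequences},
Israel J. Math. 107 (1998), 157--193.

\bibitem[BS]{BS} A. Brunel and L. Sucheston, \emph{On $B$-convex Banach spaces},
Math. Systems Theory 7 (1974), 294--299.

\bibitem[DOS]{DOS} S. J. Dilworth, E. Odell and B. Sar\i, \emph{Lattice
structures and spreading models}, Israel J. Math. 161 (2007), 387--411.

\bibitem[Do]{Do} P. Dodos, \emph{On antichains of spreading models of Banach
spaces}, Canad. Math. Bull. 53 (2010), 64--76.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Ro]{Ro} H. P. Rosenthal, \emph{A characterization of Banach spaces
containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. 71 (1974), 2411--2413.

\bibitem[Sa]{Sa} B. Sar\i, \emph{On Banach spaces with few spreading models},
Proc. Amer. Math. Soc. 134 (2006), 1339--1345.

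\bibitem[ST]{ST} B. Sar\i\ and K. Tyros, \emph{On the structure of the set of
higher order spreading models}, arXiv:1310.5429.

\end{thebibliography}

\end{document}
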